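# Effective Disorder, Initial-State Memory and Ballistic Transport in Gaussian-Disordered Spin Ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two Heisenberg chains with exchange $J$, placed in random fields of breadth $\sigma$ and joined by rungs of strength $g$. Numerical work on twelve spins found that an aligned initial state keeps its magnetization at large $g$ while a misaligned state loses it, and attributed this to their energy densities. We solve the strong-disorder problem analytically, for every length and every $g$. We obtain the steady-state magnetization of every spin configuration in closed form and show that it is decided rung by rung. We then prove that the rung states are frozen by an effective disorder $\sigma^2/(\sigma+g)$, so the breadth required at strong coupling is $\sqrt{gJ}$. For $J\ll\sigma\ll\sqrt{gJ}$, the same Hamiltonian freezes the aligned state and transports rung excitations ballistically. If only one chain is disordered, all rung states freeze precisely when $\sqrt{gJ}\ll\sigma\ll g^2/J$. Our bounds on retained memory hold up to quasi-polynomial times, and the matching bounds on lost memory hold for all times.

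## I. Introduction

Anderson showed that disorder can stop transport [1]. Its interacting counterpart, many-body localization (MBL), has been established for chains under a level-spacing assumption or with specially distributed weak links [2,3]. Without such assumptions, strong disorder is known to suppress heat conduction [4]. It also slows the dynamics up to times $\exp[c\ln^{2-\epsilon}(\sigma/J)]$ [5] and $\exp[c\ln^2(\sigma/J)]$ [6]. These theorems treat all spin-flip terms as small compared with the fields.

A chain coupled to an environment of comparable size need not be in that regime [7]. Chiew et al. [8] observed that a strongly coupled ladder remembers an aligned initial state but forgets a misaligned one, and described the rungs as dimers. Guo, Hu and Hong [9] added Gaussian fields, next-nearest-neighbor exchange and a staggered geometry. From small-system numerics they drew three conclusions:

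- The breadth of the disorder controls localization, and its center does not.
- The ladder, unlike the staggered geometry, depends on the initial state, because of differences in energy density.
- Sufficient disorder on one chain localizes both.

The closest analytical work concerns ladders with *identical* fields on the two legs. There, unmagnetized rungs do not feel the disorder. This gives configuration-controlled localization [10] and exact ballistic subspaces [11].

Here the legs have independent fields, and we turn the observations of Ref. [9] into theorems valid for every length, correcting several of them. The chain estimate in Theorem 1 is a baseline of the kind found in Refs. [5,6]. Theorems 2–4 are, to our knowledge, new. They include the regime $g\gg\sigma$, where the theorems above do not apply. We do not prove MBL at infinite time, and we report no numerical data.

Section II defines the models. Section III treats a single chain and introduces two general estimates. Section IV determines the steady states of the system and the environment. Section V studies localization of the entire ladder, and Sec. VI concludes. Longer proofs are in the appendices.

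## II. Models

### A. One-dimensional chain

The open spin-1/2 chain of length $\ell\ge2$ is

$$H_{\rm chain}=\sum_i h_iS_i^z+\sum_{r=1,2}J_r\sum_i\vec S_i\cdot\vec S_{i+r},\qquad J_1=J>0,\quad |J_2|\le J. \tag{1}$$

The fields are independent, with a common density $p$ satisfying

$$\frac{\mathbf 1_{|x|\le\sigma}}{K\sigma}\le p(\mu+x)\le\frac K\sigma e^{-|x|/\sigma}. \tag{2}$$

The Gaussian $N(\mu,\sigma^2)$ and the uniform law on $[\mu-\sigma,\mu+\sigma]$ both qualify with $K=5$.

### B. System–environment models

The environment is an independent second chain with spins $\vec S_i'$ and fields $h_i'$. The coupling, with $g\ge0$ the $J_{int}$ of Ref. [9], is

$$H_{\rm int}^{\rm ladder}=g\sum_i\vec S_i\cdot\vec S_i',\qquad H_{\rm int}^{\rm staggered}=g\sum_{|i-j|\le1}\vec S_i\cdot\vec S_j'. \tag{3}$$

Unless stated otherwise, both legs obey Eq. (2), possibly with different densities. This includes a uniform system and a Gaussian environment of comparable breadths.

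We also consider a **weak leg**. In that case only the environment obeys Eq. (2), the system fields are fixed numbers with $|h_i-\mu|\le J$, and $\sigma\ge2J$, $g>0$.

A common $\mu$ adds $\mu S^z_{\rm tot}$ to $H$. This term commutes with $H$ and with all our indicators, so we set $\mu=0$.

For the ladder, define

$$M_i=S_i^z+S_i'^z,\quad D_i=S_i^z-S_i'^z,\quad b_i=\tfrac12(h_i+h_i'),\quad\Delta_i=h_i-h_i',$$

$$\Omega_i=\sqrt{\Delta_i^2+g^2},\qquad u_i=\Delta_i/\Omega_i,\qquad w_i=g/\Omega_i.$$

The rung Hamiltonian is $k_i=b_iM_i+\frac12\Delta_iD_i+g\vec S_i\cdot\vec S_i'$. Its polarized eigenstates $t_+=|{\uparrow\uparrow}\rangle$ and $t_-=|{\downarrow\downarrow}\rangle$ have energies $g/4\pm b_i$. Its two *neutral* eigenstates, with $M_i=0$, are

$$|+\rangle=a_i|{\uparrow\downarrow}\rangle+a_i'|{\downarrow\uparrow}\rangle,\qquad |-\rangle=a_i'|{\uparrow\downarrow}\rangle-a_i|{\downarrow\uparrow}\rangle .$$

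Here $a_i=\sqrt{(1+u_i)/2}$ and $a_i'=\sqrt{(1-u_i)/2}$, and the energies are $-g/4\pm\Omega_i/2$. For $g\gg\sigma$ these states approach the neutral triplet and the singlet.

Put $\tau_i=|+\rangle\langle+|-|-\rangle\langle-|$ and $Y_i=|+\rangle\langle-|+|-\rangle\langle+|$. Then

$$D_i=u_i\tau_i+w_iY_i. \tag{4}$$

The part of a leg bond that conserves $M_i$ and $M_j$ is

$$J_r(S_i^zS_j^z+S_i'^zS_j'^z)=\tfrac12J_r(M_iM_j+D_iD_j). \tag{5}$$

### C. Indicators

For an initial spin configuration $s_i=\pm\frac12$, let

$$I_{\rm sys}(t)=\frac2\ell\sum_is_i\langle S_i^z(t)\rangle .$$

Define $I_{\rm env}$ likewise. The symbol $I$ denotes their mean, or $I_{\rm sys}$ for a single chain. For Néel states this is the staggered magnetization, with $I(0)=1/2$. The *aligned* state consists of two equal Néel states, and the *misaligned* state of two opposite ones.

Set $\Lambda=\max(J,g)$ in the staggered geometry and $\Lambda=J$ otherwise. An overbar denotes the time average over a **window** $[t_0,t_0+T]$, with $t_0\ge0$ and $8/\Lambda\le T\le\infty$. A window is **$W$-early** if it ends before

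$$t_*(W)=\Lambda^{-1}\exp[c\ln^2(W/\Lambda)].$$

The disorder average is $\mathbb E$, and $\delta\in(0,1)$ is arbitrary. The positive constants $c,C$ depend only on $K$ and $\delta$, and never on $\ell$, $g$, $\sigma$ or the window.

## III. Localization of a single chain with Gaussian disorder

Each model has the form $H=\sum_ik_i+V$. The $k_i$ act on *cells*, which are sites or rungs. The interaction $V=\sum_ev_e$ consists of terms acting on at most two cells at distance at most two, with $\sum_{e\ni i}\|v_e\|\le C\Lambda$.

Group the eigenstates of each $k_i$ into classes. A product eigenstate then has a *pattern* of classes.

**Lemma 1 (freezing).** Suppose that every energy difference $\omega$ between product eigenstates with different patterns satisfies

$$\Pr(|\omega|\le\varepsilon)\le C_\beta(\varepsilon/W)^\beta\quad\text{for all }\varepsilon>0,\ 0<\beta<1. \tag{6}$$

If $A$ is a function of the class of one cell and $\|A\|\le1$, then

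$$\mathbb E\sup_{0\le t\le t_*(W)}\|A(t)-A\|\le C(\Lambda/W)^{1-\delta}.$$

The proof is in Appendix A. No condition is imposed within a pattern, which will allow neutral rungs to remain resonant.

For the converse, start from a product eigenstate $\phi$. Let $q_k(t)$ be the probability that cell $k$ has left its initial state.

**Lemma 2 (melting).** Suppose that a product eigenstate $\phi'$ differs from $\phi$ only on one cell or on two adjacent cells. Suppose also that their unperturbed energies differ by at most $3\Lambda$, and that $v=\langle\phi'|V|\phi\rangle$ is real with $|v|\ge\Lambda/4$. Let $X$ contain all cells within distance two of the changed cells. Then $\sum_{k\in X}\bar q_k\ge c$ in every window.

*Proof.* On the changed cells, let $A=i(|\phi'\rangle\langle\phi|-|\phi\rangle\langle\phi'|)$. The operator $Z=i[H,A]$ is supported in $X$. It satisfies $\|Z\|\le C\Lambda$ and $\langle\phi|Z|\phi\rangle=-2v$.

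Since $Z$ is a time derivative, $|\langle\bar Z\rangle|\le2/T\le\Lambda/4$. The time-averaged state on $X$ lies within trace norm $2(\sum_X\bar q_k)^{1/2}$ of $\phi$ restricted to $X$. Hence

$$\Lambda/4\le2C\Lambda\Big(\sum_{k\in X}\bar q_k\Big)^{1/2}.\qquad\square$$

Each cell belongs to boundedly many sets $X$. Therefore, if such a move is available at each bond with probability at least $P$, then

$$\mathbb E\,\ell^{-1}\sum_k\bar q_k\ge cP. \tag{7}$$

**Theorem 1.** For the Néel state of the chain,

$$c\min(1,\Lambda/\sigma)\le\tfrac12-\mathbb E\bar I\le C(\Lambda/\sigma)^{1-\delta}. \tag{8}$$

The lower bound holds in every window, and the upper bound in every $\sigma$-early window.

*Proof.* Take $k_i=h_iS_i^z$. Each energy difference contains some field with coefficient $\pm1$. Thus Eq. (6) holds with $W=\sigma$, and Lemma 1 gives the upper bound.

Exchanging two neighbors has amplitude $J/2$. Its energy cost is at most $J$ with probability at least $c\min(1,J/\sigma)$. Since $\frac12-I=\ell^{-1}\sum_kq_k$, Eq. (7) gives the lower bound. $\square$

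## IV. The mutual influence between the system and the environment

### A. Ladder configuration

**Theorem 2.** Let $g\ge0$ be arbitrary, and start from any spin configuration with a fraction $f$ of antiparallel rungs. In every $\sigma$-early window,

$$\Big|\mathbb E\bar I_{\rm sys}-\frac{1-f+fF}{2}\Big|\le C(J/\sigma)^{1-\delta},\qquad F=\mathbb E\frac{\Delta^2}{\Delta^2+g^2}. \tag{9}$$

The same holds for $\bar I_{\rm env}$. In every window, including the infinite one,

$$\mathbb E\|\bar S_i^z-\bar S_i'^z\|\le C\frac{\sigma+J}{g},\qquad \tfrac12-\mathbb E\bar I_{\rm aligned}\ge c\min(1,J/\sigma). \tag{10}$$

*Proof.* For Eq. (9) we may assume $x=J/\sigma<1$. Let $V$ contain the leg couplings.

*Polarized component.* Use the values of $M_i$ as classes. Lemma 3(a) of Appendix B and Lemma 1 give $\mathbb E\|\bar M_i-M_i\|\le Cx^{1-\delta}$, uniformly in $g$.

*Oscillating component.* The operator $G=iY_i\tau_i$ satisfies $i[k_i,G]=\Omega_iY_i$. Averaging the identity $\Omega_iY_i=i[H,G]-i[V,G]$ gives, in every window,

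$$\|\bar Y_i\|\le\min(1,CJ/\Omega_i). \tag{11}$$

With Eq. (4), this proves the first part of Eq. (10). Since $\Omega_i\ge|\Delta_i|$, and $\Delta_i$ has density at most $K/\sigma$, it also gives $\mathbb E\|\bar Y_i\|\le Cx^{1-\delta}$.

*Neutral component.* Put $\kappa=\sigma/(\sigma+g)$. The bound $|u_i|\le\min(1,|\Delta_i|/g)$ implies $(\mathbb E|u_i|^m)^{1/m}\le C_m\kappa$. We claim that

$$\mathbb E\big(|u_i|\,\|\bar\tau_i-\tau_i\|\big)\le Cx^{1-\delta}. \tag{12}$$

This is immediate if $\kappa\le x^{1-\delta}$. Otherwise, treat the four rung eigenstates as separate classes. Lemma 3 then gives Eq. (6) with $W=\kappa\sigma$.

Here $y=J/W=x/\kappa<x^\delta$. After decreasing $c$ in the definition of a $\sigma$-early window, the window is therefore also $W$-early. Apply Lemma 1 with $\delta/2$, followed by Hölder's inequality with $m=2/\delta$. The left side of Eq. (12) is at most

$$C\kappa\,y^{(1-\delta/2)^2}\le C\kappa^\delta x^{1-\delta}.$$

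Combining the three components gives

$$\mathbb E\big\|\bar S_i^z-\tfrac12(M_i+u_i\tau_i)\big\|\le Cx^{1-\delta}. \tag{13}$$

For $\bar S_i'^z$, the sign of $u_i\tau_i$ is reversed. In a spin configuration, $\langle\tau_i\rangle=u_i\langle D_i\rangle$. A parallel rung thus contributes $1/2$ to the magnetization average, and an antiparallel rung contributes $u_i^2/2$. This proves Eq. (9).

*Loss in the aligned state.* On neighboring rungs $i,j$, consider the move $(t_+,t_-)\to(+,+)$. Its amplitude and energy difference are

$$v=\tfrac J2(a_i'a_j+a_ia_j'),\qquad\omega=b_i-b_j+g-\tfrac12(\Omega_i+\Omega_j).$$

Require $0\le\Delta_i\le\sigma/4$, $-\sigma/4\le\Delta_j\le0$, $|b_j|\le\sigma/4$, and $|\omega|\le\min(J,\sigma/4)$. Then $v\ge J/4$. Because $0\le\Omega-g\le|\Delta|$, all four fields lie in $[-\sigma,\sigma]$.

By Eq. (2), this event has probability at least $c\min(1,J/\sigma)$. Now use Eq. (7) and $\frac12-I\ge(2\ell)^{-1}\sum_kq_k$. $\square$

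For two identically distributed Gaussian legs, the integral in Eq. (9) is explicit. With $\lambda=g/2\sigma$,

$$\mathbb E\bar I_{\rm aligned}\simeq\tfrac12,\qquad \mathbb E\bar I_{\rm misaligned}\simeq\tfrac12\Big[1-\sqrt\pi\,\lambda e^{\lambda^2}\operatorname{erfc}\lambda\Big], \tag{14}$$

with errors $O((J/\sigma)^{1-\delta})$.

Equation (13) explains the initial-state dependence. At $g\gg\sigma\gg J$, parallel rungs keep their magnetization while antiparallel rungs in the *same state* lose theirs. No mobility edge is involved. The misaligned state also remembers that every $M_i$ is zero, but $I$ cannot detect this.

The central values of the disorder can matter as well. Give the Gaussian legs means differing by $m=O(\sigma)$, which Eq. (2) allows. Then $1-F$ is the convolution of a Lorentzian with a Gaussian, evaluated at $m$. For $g>0$ it decreases strictly with $|m|$. Only a *common* shift is irrelevant.

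### B. Staggered configuration

**Corollary 1.** In the staggered geometry, Eq. (8) holds for both the aligned and the misaligned state, with $\Lambda=\max(J,g)$.

*Proof.* Take $k_i=h_iS_i^z+h_i'S_i'^z$ and put all exchange terms in $V$. The upper bound follows as in Theorem 1.

Both states have antiparallel leg bonds of strength $J$. Both also have antiparallel bonds of strength $g$: diagonal bonds in the aligned state and rungs in the misaligned state. Apply Lemma 2 to the stronger type. $\square$

The two states therefore require the same scale of disorder in this geometry, in agreement with Ref. [9].

## V. Localization of the entire system

### A. The effective disorder

Prepare each rung of the ladder in one of $t_+,t_-,+,-$. Define the worst-case loss of memory by

$$\mathcal L=\max\ \mathbb E\,\ell^{-1}\sum_k\bar q_k ,$$

where the maximum is over disorder-independent sequences of these labels. We call the ladder *frozen* when $\mathcal L\to0$.

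**Theorem 3.** Define

$$W=\begin{cases}\sigma^2/(\sigma+g)&\text{for two disordered legs},\\[2pt] \min(\sigma^2/g,\ g^2/\sigma)&\text{for a weak leg}.\end{cases} \tag{15}$$

Then

$$c\min(1,J/W)\le\mathcal L\le C(J/W)^{1-\delta}. \tag{16}$$

The lower bound holds in every window, and the upper bound in every $W$-early window.

*Proof.* Lemmas 1 and 3, with four classes per rung, give the upper bound. The lower bound has three cases.

*Two disordered legs, $g\le\sigma$.* Here $W\ge\sigma/2$, so the aligned move in Theorem 2 suffices.

*Either kind of disorder, $g\ge\sigma$.* Start from $(+,-,+,-,\dots)$ and exchange neighboring labels. Each $\Delta_i$ has density at least $c/\sigma$ on $[0,\sigma/2]$. For $\Delta_i,\Delta_j$ in that interval, Eqs. (4) and (5) give

$$v=\tfrac J2w_iw_j\ge\tfrac J4,\qquad|\omega|=|\Omega_i-\Omega_j|\le\frac\sigma g|\Delta_i-\Delta_j|.$$

Thus $|\omega|\le J$ with probability at least $c\min(1,Jg/\sigma^2)$.

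*Weak leg, $g\le\sigma$.* Start from $(t_+,+,t_+,+,\dots)$ and exchange neighboring labels. For $\Delta_i,\Delta_j\in[-\sigma/2,-\sigma/4]$,

$$v=\tfrac J2(a_ia_j+a_i'a_j')\ge\tfrac J4,\qquad\omega=h_i-h_j-\tfrac12\big[\chi(|\Delta_i|)-\chi(|\Delta_j|)\big],$$

where $\chi(y)=\sqrt{y^2+g^2}-y$. On this interval, $|\chi'|\le16g^2/\sigma^2$. Hence $|\omega|\le3J$ with probability at least $c\min(1,J\sigma/g^2)$.

In each case Eq. (7) applies. $\square$

With two disordered legs, freezing therefore occurs precisely when $\sigma\gg\max(J,\sqrt{gJ})$. In the range $\sigma\ll g\ll\sigma^2/J$, the misaligned magnetization vanishes although every rung is frozen. Its disappearance there is not thermalization.

With a weak leg, freezing occurs precisely when

$$\sqrt{gJ}\ll\sigma\ll g^2/J. \tag{17}$$

Disorder on one chain can thus freeze both, but its effect is strongest at $\sigma\sim g$ and weakens as $\sigma$ grows further.

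### B. Ballistic transport at strong disorder

Return to two disordered legs, and assume $\sigma\ge J$ and

$$\eta=\frac J\sigma\ln\frac{e\sigma}J+\frac{\sigma^2}{gJ}\le1.$$

This parameter is small exactly when $J\ll\sigma\ll\sqrt{gJ}$. Define the XX Hamiltonian

$$H_{XX}=\sum_{r=1,2}\frac{J_r}2\sum_i\big(|{+-}\rangle\langle{-+}|+\text{h.c.}\big)_{i,i+r}. \tag{18}$$

In the rung eigenbasis it contains no disorder. The reduction of a strong-field Ising coupling to XX exchange is familiar [12]. Here the random fields confine the ladder to the sector in which that reduction takes place.

**Theorem 4.** Let $O$ be a function of the $\tau_i$ on $n$ consecutive rungs, with $\|O\|\le1$. Put $R=n+Jt+\ln(1/\eta)$. There is an interval $B$ of at most $CR$ rungs, containing the support of $O$, such that

$$\mathbb E\big\|\Pi_B\,[O(t)-O_{XX}(t)]\,\Pi_B\big\|\le C\eta R^3. \tag{19}$$

Here $\Pi_B$ projects onto $M_i=0$ for all $i\in B$, and $O_{XX}(t)$ evolves under $H_{XX}$.

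**Corollary 2.**

(i) Fix any $J_2/J$, and place one $+$ rung in a background of $-$ rungs. Let $\eta\to0$ and $Jt\to\infty$, with $\eta(Jt)^3\to0$ and the ends at distance much greater than $Jt$. With probability tending to one, there is exactly one $+$ rung within distance $4Jt$ of the starting point. Its displacement divided by $Jt$ converges in law to $\sin k+2(J_2/J)\sin2k$, with $k$ uniform on $[-\pi,\pi]$.

(ii) For $J_2=0$, the misaligned state develops a ballistic correlation front. For $r\ge1$ and rungs at distance at least $CR$ from the ends,

$$\mathbb E\langle\tau_i(t)\tau_{i+r}(t)\rangle=\Big[\frac{r\,\mathcal J_r(2Jt)}{2Jt}\Big]^2-\frac{\delta_{r,1}}4+O(\eta R^3), \tag{20}$$

where $\mathcal J_r$ is a Bessel function and $n=r+1$.

(iii) For $J_2=0$ and any initial state with all $M_i=0$, let $Q(t)=\ell^{-1}\sum_i(-1)^i\langle\tau_i(t)\rangle$. In every $\sigma$-early window with $JT\ge\eta^{-1/2}$,

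$$\mathbb E|\bar Q|\le C(\eta^{1/5}+1/\ell). \tag{21}$$

Appendix C contains the proofs. The threshold is sharp. When $g\ge\sigma$ and $\sigma^2\gg gJ$, Lemma 1 keeps the excitation in (i) on its rung and preserves the density wave in (iii), up to $t_*(W)$. On both sides of the threshold, the aligned state retains $\bar I\simeq1/2$.

## VI. Conclusion

At $\sigma\gg J$, the ladder with two disordered legs has three regimes.

| Rung coupling | Aligned $\bar I$ | Misaligned $\bar I$ | Neutral rung excitations |
|---|---|---|---|
| $g\ll\sigma$ | $\simeq1/2$ | $\simeq1/2$ | frozen |
| $\sigma\ll g\ll\sigma^2/J$ | $\simeq1/2$ | $\simeq0$ | frozen |
| $g\gg\sigma^2/J$ | $\simeq1/2$ | $\simeq0$ | ballistic on a neutral background |

The magnetization detects the first boundary and misses the second, where transport begins. The breadth of the fields controls freezing through the combinations in Eq. (15), and the resulting bounds agree up to an arbitrarily small loss in the exponent.

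Two limitations remain. Retention of memory is proved only up to $t_*$, and ballistic motion only for $Jt\ll\eta^{-1/3}$. Both times diverge in the stated limits, uniformly in length. Whether an infinite-time phase transition occurs near $\sigma\sim\sqrt{gJ}$ is open.

## Appendix A: Proof of Lemma 1

We may assume that $x=\Lambda/W$ is small, since otherwise the claim follows by increasing $C$. Place the cell supporting $A$ at the origin. Set

$$\theta=\delta/8,\qquad n=\lfloor(\theta/12)\ln(1/x)\rfloor,\qquad B=\{i:|i|\le2n\}.$$

Let $\nu=C\Lambda|B|$ bound the sum of the norms of all terms $v_e$ meeting $B$, and put $N=2\cdot4^{|B|}$. Then $16^{|B|}$, $N$ and $\nu/\Lambda$ are all at most $Cx^{-\theta}$.

Let $\gamma$ be the smallest energy difference of $H_B^0=\sum_{i\in B}k_i$ between different patterns. A union bound in Eq. (6) gives

$$\Pr(\gamma\le\varepsilon)\le Cx^{-\theta}(\varepsilon/W)^{1-\theta}. \tag{A1}$$

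**Construction.** Put $\rho=\gamma/(8\nu)$ and consider

$$H_B(z)=H_B^0+\sum_{e\subset B}z_ev_e,\qquad z_e\in\mathbb C,\quad|z_e|\le\rho.$$

The perturbation has norm at most $\gamma/8$.

For a pattern $\pi$, take the union of the discs of radius $\gamma/4$ about its unperturbed energies. On the boundary of this union, the resolvent of $H_B(z)$ has norm at most $8/\gamma$. The associated Riesz projector $P_\pi(z)$ is therefore analytic in $z$. Its norm is at most twice the number of product states with pattern $\pi$.

Write $A=\alpha(\pi_0)$ as a function of the class at the origin, and define

$$A[z]=\sum_\pi\alpha(\pi_0)P_\pi(z).$$

Then $A[0]=A$, $[H_B(z),A[z]]=0$, and $\|A[z]\|\le N$. Setting every $z_e=\zeta$, Cauchy's estimate gives

$$A[\zeta]=\sum_{m\ge0}A_m\zeta^m,\qquad\|A_m\|\le N\rho^{-m}. \tag{A2}$$

**Locality.** We claim that $A_m$ is supported within distance $2m$ of the origin. A monomial of degree $m$ involves at most $m$ couplings. To compute its coefficient, set the other couplings to zero. Let $X$ be the set of cells connected to the origin by the remaining ones.

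Now $H_B(z)$ is a sum of independent operators on $X$ and $B\setminus X$. Each inherits the separation $\gamma$ between patterns, so each has its own pattern projectors. Their tensor products commute with $H_B(z)$ and sum to the identity.

On the tensor product with pattern $\pi$, the spectrum lies within $\gamma/8$ of the unperturbed energies of $\pi$. This tensor product is consequently $P_\pi(z)$. Summing over the patterns outside $X$ shows that $A[z]$ is supported in $X$. This proves the claim.

**Dynamics.** For $\rho\ge2$, put $\hat A=A[1]$. Equation (A2) gives $\|\hat A-A\|\le2N/\rho$.

Only terms crossing the boundary of $B$ contribute to $[H,\hat A]$. These commute with $A_m$ for $m<n$, so $\|[H,\hat A]\|\le4N\nu\rho^{-n}$. Hence

$$\|A(t)-A\|\le4N/\rho+4N\nu t\rho^{-n}. \tag{A3}$$

By Eq. (A1), $\Pr(\rho<x^{-\theta})\le Cx^{1-4\theta}$. On that event we use $\|A(t)-A\|\le2$. Integrating Eq. (A1) also gives

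$$\mathbb E\min(2,4N/\rho)\le Cx^{1-4\theta}.$$

When $\rho\ge x^{-\theta}$, the last term of Eq. (A3) is at most $C\Lambda t\,x^{\theta(n-2)}$. This is at most $Cx$ for $\Lambda t\le\exp[(\theta^2/24)\ln^2(1/x)]$. Since $4\theta<\delta$, the lemma follows. $\square$

## Appendix B: Resonance probabilities in the ladder

**Lemma 3.** Let $\omega$ be the energy difference between two distinct products of rung eigenstates.

(a) With two disordered legs, if some $M_i$ differs, then $\Pr(|\omega|\le\varepsilon)\le C\varepsilon/\sigma$.

(b) With a weak leg, if some $M_i$ differs, then $\Pr(|\omega|\le\varepsilon)\le C(\varepsilon/\sigma)(1+\sigma^2/g^2)$.

(c) In either case, if all $M_i$ agree, then $\Pr(|\omega|\le\varepsilon)\le C_\beta[\varepsilon(\sigma+g)/\sigma^2]^\beta$ for $0<\beta<1$.

*Proof.* (a) Condition on the other rungs. Then $\omega$ is a nonzero integer multiple of $b_i$ plus a function of $\Delta_i$. The joint density of $(b_i,\Delta_i)$ is at most $(K/\sigma)^2e^{-|\Delta_i|/\sigma}$. Integrating first over $b_i$ gives the bound $4K^2\varepsilon/\sigma$.

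(b) Condition on everything except $h_i'$. The rung energies show that $\omega$ is monotone in $h_i'$, with

$$\Big|\frac{\partial\omega}{\partial h_i'}\Big|\ge\frac{1-|u_i|}2\ge\frac{g^2}{4\Omega_i^2}.$$

Its density is therefore at most

$$\sup_y\frac{4K}\sigma e^{-|y|/\sigma}\Big[1+\frac{(|y|+\sigma)^2}{g^2}\Big]\le\frac C\sigma\Big(1+\frac{\sigma^2}{g^2}\Big).$$

(c) Here $\omega$ is a nonempty signed sum of the $\Omega_i$. The $\Delta_i$ are independent, with densities at most $K/\sigma$. If there is only one term, use $\Omega_i\ge|\Delta_i|$.

Otherwise choose two terms $i,j$ and split according to which of $|\Delta_i|,|\Delta_j|$ is larger. On $|\Delta_i|\ge|\Delta_j|$,

$$\Big|\frac{d\Omega_i}{d\Delta_i}\Big|\ge\frac{|\Delta_j|}{|\Delta_j|+g}.$$

Integration over the two monotone branches in $\Delta_i$ bounds the conditional probability by

$$\min\Big\{1,\frac{4K\varepsilon}\sigma\Big(1+\frac g{|\Delta_j|}\Big)\Big\}.$$

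Finally use $\min(1,y)\le y^\beta$ and $\mathbb E|\Delta_j|^{-\beta}\le C_\beta\sigma^{-\beta}$. $\square$

## Appendix C: The ballistic regime

**Proof of Theorem 4.** The assumptions imply $g\ge\sigma\ge J$.

We use the following form of the Lieb–Robinson bound [13]. Restricting the Hamiltonian to the cells within distance $d$ of the support of $O$ changes $O(t)$ by at most $Cn\,e^{CJt-d}$, independently of the on-site terms.

Choose $d=\lceil CJt+\ln(1/\eta)\rceil$ and let $B$ be the resulting interval. Restricting either $H$ or $H_{XX}$ to $B$ then costs at most $C\eta R$.

Expand each bond in matrix units of the rung eigenbasis, and write $V_B=V_0+\sum_\alpha V_\alpha$. The part $V_0$ contains the matrix elements conserving every $M_i$ and $\sum_i\tau_i$. There are at most $CR$ remaining terms, and they satisfy

$$\|V_\alpha\|\le CJ,\qquad[H_B^0,V_\alpha]=\omega_\alpha V_\alpha.$$

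If $V_\alpha$ changes some $M_i$, Lemma 3(a) applies. Otherwise $|\omega_\alpha|$ is $\Omega_i$ or $\Omega_i+\Omega_j$, and is at least $g$. In both cases,

$$\mathbb E\min(1,J/|\omega_\alpha|)\le C(J/\sigma)\ln(e\sigma/J)\le C\eta. \tag{C1}$$

Let $U$ and $U_0$ be the evolutions generated by $H_B^0+V_B$ and $H_B^0+V_0$. Then

$$U^\dagger(t)U_0(t)-1=i\sum_\alpha\int_0^tU^\dagger V_\alpha U_0\,ds,$$

$$\frac d{ds}(U^\dagger V_\alpha U_0)=iU^\dagger(\omega_\alpha V_\alpha+V_BV_\alpha-V_\alpha V_0)U_0.$$

By the second identity, each integral has norm at most $CJ(1+RJt)/|\omega_\alpha|$. It also has norm at most $CJt$. It is thus bounded by $CR^2\min(1,J/|\omega_\alpha|)$, and Eq. (C1) gives

$$\mathbb E\|U-U_0\|\le C\eta R^3.$$

On the range of $\Pi_B$, Eqs. (4) and (5) show that, up to a constant,

$$H_B^0+V_0=\sum_i\frac{\Omega_i}2\tau_i+\sum_{j=i+r}\frac{J_r}2\Big[u_iu_j\tau_i\tau_j+w_iw_j\big(|{+-}\rangle\langle{-+}|+\text{h.c.}\big)_{ij}\Big].$$

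We have $0\le\Omega_i-g\le\Delta_i^2/2g$ and $1-w_i\le u_i^2\le\Delta_i^2/g^2$. This operator therefore differs from $\frac g2\sum_B\tau_i+H_{XX,B}$ by at most $C\sum_B\Delta_i^2/g$.

The resulting mean error in the evolution is at most $CRt\sigma^2/g\le C\eta R^2$. Finally, $\sum_B\tau_i$ commutes with both $H_{XX,B}$ and $O$. This proves Eq. (19). $\square$

**Proof of Corollary 2.**

(i) Under $H_{XX}$, the excitation is a free particle with dispersion $\epsilon(k)=J\cos k+J_2\cos2k$. The characteristic function of its displacement divided by $t$ is

$$\int\frac{dk}{2\pi}\,e^{it[\epsilon(k)-\epsilon(k-\xi/t)]}\longrightarrow\int\frac{dk}{2\pi}\,e^{i\xi\epsilon'(k)}.$$

The limiting speed is at most $3J$. Apply Theorem 4 to bounded functions of the position on the interval of radius $4Jt$, setting them to zero unless exactly one $+$ is present.

(ii) Each initial rung differs from an eigenstate of $Y_i$ by $O(|u_i|)$. Replacing the rungs in $B$ by these eigenstates costs $O(R\sigma/g)=O(R\eta)$ on average. A sublattice rotation removes their alternating signs. It only reverses $J$, under which Eq. (20) is invariant.

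Apply the Jordan–Wigner transformation [14], with $\tau_i=2\hat c_i^\dagger\hat c_i-1$. The state with all $Y_i=1$ is Gaussian on local even observables. At distinct sites, its normal and anomalous two-point functions have modulus $1/4$ for neighbors and vanish otherwise.

The normal function is translation invariant and hence stationary. The anomalous function acquires the factor $e^{-2iJt\cos k}$ in momentum space. At distance $r$, its modulus is

$$\tfrac14|\mathcal J_{r-1}(2Jt)+\mathcal J_{r+1}(2Jt)|=\frac{r|\mathcal J_r(2Jt)|}{4Jt}.$$

Wick's theorem gives

$$\langle\tau_i\tau_j\rangle=4\big(|\langle\hat c_i\hat c_j\rangle|^2-|\langle\hat c_i^\dagger\hat c_j\rangle|^2\big),$$

which yields Eq. (20).

(iii) Put $t_1=\eta^{-1/4}/J$. Replace $\bar Q$ by the average of $Q(s+t)$, with $s$ in the window and $t\in[0,t_1]$. This costs at most $2t_1/T\le2\eta^{1/4}$.

Lemmas 1 and 3(a), with $\delta=1/4$, give $\mathbb E\langle M_j^2(s)\rangle\le C\eta^{3/4}$. For $O=\tau_i$ and $t\le t_1$ we have $R\le C\eta^{-1/4}$. The evolved state $\psi(s)$ therefore satisfies

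$$\mathbb E\|(1-\Pi_B)\psi(s)\|\le C(R\eta^{3/4})^{1/2}\le C\eta^{1/4}.$$

By Theorem 4, we may replace the evolution from $s$ to $s+t$ by XX evolution, at a further cost $C\eta^{1/4}$.

For $J_2=0$, the polarized rungs cut $H_{XX}$ into at most $1+\sum_jM_j^2$ neutral segments. On a segment of length $m$, the hopping matrix $\mathsf h$ anticommutes with $\mathsf S=\operatorname{diag}((-1)^i)$. The operator $\sum_i(-1)^i\tau_i$ therefore evolves as

$$2\hat c^\dagger e^{2i\mathsf ht}\mathsf S\,\hat c-\operatorname{Tr}\mathsf S.$$

The norm of a quadratic operator $\hat c^\dagger\mathsf F\hat c$ is at most the trace norm of $\mathsf F$. Hence the average over $[0,t_1]$ has norm at most

$$1+2\sum_{k=1}^m\min\Big\{1,\frac1{Jt_1|\cos\frac{\pi k}{m+1}|}\Big\}\le C\Big[1+\frac{m\ln(eJt_1)}{Jt_1}\Big].$$

Sum over the segments, take the expectation in $\psi(s)$, and divide by $\ell$. This gives

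$$\mathbb E|\bar Q|\le C\big[\eta^{1/4}\ln(e/\eta)+1/\ell\big],$$

which implies Eq. (21). $\square$
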